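\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^{d+1}_+}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\widetilde N}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}

\title[The Regularity problem by energy estimates]{A Short Proof of the
Solvability of the Regularity Problem in Domains with Lower Dimensional
Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dai, Feneuil, and Mayboroda that the
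Regularity problem in $\R^n\setminus\R^d$ is solvable in $L^2$ under a small
Carleson condition of Dahlberg--Kenig--Pipher type. The equation is used in
two weighted energy estimates, one for the Littlewood--Paley pieces of the
spherical mean of the solution and one for the remainder. The proof is
self-contained and includes the case of the half-space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirichlet problem in $L^p$ asks for a bound on the non-tangential maximal
function of a solution in terms of its boundary values. The Regularity problem
asks the same question one derivative higher: the tangential gradient of the
data should control the full gradient of the solution.

In the half-space, a natural setting for both questions is the class of
Dahlberg--Kenig--Pipher (DKP) operators, whose coefficients have oscillations
controlled by a Carleson measure. The Dirichlet problem was solved in
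\cite{KP01}. The Regularity problem was solved by Dindo\v s, Pipher, and Rule
\cite{DPR} for small Carleson constants. Large constants were treated, in some
$L^p$, by Dindo\v s, Hofmann, and Pipher \cite{DHP} and by Mourgoglou, Poggi,
and Tolsa \cite{MPT}.

For boundaries of higher codimension one works with the degenerate operators of
David, Feneuil, and Mayboroda \cite{DFM}. Dai, Feneuil, and Mayboroda
\cite{DaFM} proved the analogue of the small constant result in this setting.
Their proof combines square function estimates for second derivatives, a
good-$\lambda$ inequality, changes of variables, and the perturbation theory of
\cite{KP95,DaFMpert}. The shortest approach known to us is due to Feneuil
\cite{Fen}, who covers large constants, in some $L^p$, in every codimension. His
argument is brief once several substantial results are granted: the solvability
of the Dirichlet problem for the adjoint operator, Green function and square
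function estimates for the adjoint Poisson problem, the Carleson perturbation
theorem, and the change of variables of \cite{Fencv}.

The purpose of this article is to prove the main theorem of \cite{DaFM} without
any of these tools. We rely on the Lax--Milgram and Plancherel theorems, the
Hardy and Poincar\'e inequalities, the Hardy--Littlewood maximal theorem, and
Carleson's inequality. Smallness is essential to our argument, so we do not
recover the large constant results.

\medskip

We now fix the setting. Let
$\Omega:=\{(x,t)\in\R^d\times\R^{n-d},\ t\ne0\}$ if $d<n-1$, and
$\Omega:=\R^n_+$ if $d=n-1$. As in \cite{DaFM}, $t$ is a row vector. We write
$r:=|t|$ and $\theta:=t/|t|\in\Sigma$, where $\Sigma$ is the unit sphere of
$\R^{n-d}$, or the single point $\{1\}$ if $d=n-1$. With $d\theta$ the uniform
probability measure on $\Sigma$, we set
\[
dm:=dx\,dr\,d\theta=c\,|t|^{d+1-n}dx\,dt,\qquad \|f\|:=\|f\|_{L^2(\Omega,m)},
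\qquad \|f\|_Y:=\|r^{-1/2}f\|.
\]
The notation $\|\cdot\|_2$ is reserved for $L^2(\R^d)$. A real matrix function
$\A$ is \emph{$\lambda$-elliptic} if, almost everywhere and for all vectors
$\xi,\zeta$,
\[
\A\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{and}\quad
|\A\xi\cdot\zeta|\le\lambda^{-1}|\xi||\zeta|.
\]

Let $\W_0$ be the completion of $C_0^\infty(\Omega)$ for the norm
$\|\nabla\phi\|$. Hardy's inequality on each ray gives
\begin{equation}\label{Hardy}
\|\phi/r\|\le2\|\nabla\phi\|\qquad\text{for }\phi\in\W_0,
\end{equation}
so $\W_0$ is a space of functions. For $g\in C_0^\infty(\R^d)$, let
$\W_g:=e^{-r}g+\W_0$. If $\A$ is $\lambda$-elliptic, the Lax--Milgram theorem
gives a unique $u_g\in\W_g$ such that
\begin{equation}\label{weak}
\iint_\Omega\A\nabla u_g\cdot\nabla\phi\,dm=0\qquad\text{for }\phi\in\W_0.
\end{equation}
The elliptic measure of $L:=-\diver[|t|^{d+1-n}\A\nabla]$ is constructed from
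these solutions, so that $u_g(X)=\int g\,d\omega^X_L$; see
\cite[Chapters 5 and 9]{DFM}. Thus $u_g$ is the solution considered in
\cite{DaFM}. We shall only use \eqref{weak}.

For $(z,\rho)\in\Rp$, define the Whitney region
\[
W(z,\rho):=\{(y,t)\in\Omega,\ |y-z|<\rho/2,\ \rho/2\le|t|\le2\rho\}.
\]
Let $f_W(z,\rho)$ be the $L^2$ average of $|f|$ on $W(z,\rho)$, and let
$f^*(z,\rho)$ be its essential supremum there. The non-tangential maximal
function and the Carleson norm are
\[
\N(f)(x):=\sup_{|z-x|<\rho}f_W(z,\rho),\qquad
\|f\|_{CM}^2:=\sup_{x\in\R^d,\,R>0}\ \fint_{|z-x|<R}\int_0^R
f^*(z,\rho)^2\,\frac{d\rho}{\rho}\,dz .
\]
We write $f\in CM(\kappa)$ when $\|f\|^2_{CM}\le\kappa$.

\begin{Th}[{\cite[Theorem 1.1]{DaFM}}]\label{Main}
Let $0\le d<n$ and $\lambda>0$. There are $\kappa>0$ and $C>0$, depending only
on $\lambda$, $d$, and $n$, such that the following holds. Let $\A=\B+\C$ be
$\lambda$-elliptic, with
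\begin{equation}\label{form}
\B=\begin{pmatrix}B_1&B_2\frac{t}{|t|}\\[2pt]\frac{t^T}{|t|}B_3&b_4I\end{pmatrix},
\end{equation}
where $B_1$ is a $d\times d$ matrix, $B_2$ a column vector, $B_3$ a row vector,
and $b_4$ a scalar function. Assume that
\[
|t||\nabla B_1|+|t||\nabla B_2|+|t||\nabla B_3|+|t||\nabla b_4|+|\C|\in CM(\kappa).
\]
Then
\[
\|\N(\nabla u_g)\|_2\le C\|\nabla g\|_2\qquad\text{for all }g\in C_0^\infty(\R^d).
\]
\end{Th}

When $d=0$, the boundary is a point and $u_g$ is constant, so we assume
$d\ge1$. Implicit constants depend only on $\lambda$, $d$, and $n$.

\subsection{Remarks on the proof of Theorem \ref{Main}}

\subsubsection{A reduced class of operators}
Given a $(d+1)\times(d+1)$ matrix
$B=\left(\begin{smallmatrix}B_1&B_2\\B_3&b_4\end{smallmatrix}\right)$, we denote
by $B^\sharp$ the $n\times n$ matrix \eqref{form} built from its blocks.
Functions on $\Rp$ are identified with functions on $\Omega$ that depend only on
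$(x,r)$. When $B$ is such a function, we measure its horizontal oscillations by
\begin{equation}\label{beta}
\beta_B(x,r)^2:=\int_{\R^d}|B(x+h,r)-B(x,r)|^2\,\frac{r\,dh}{|h|^d(|h|+r)}.
\end{equation}
Most of our work goes into the following estimate.

\begin{Th}\label{Reduced}
There is $c_0>0$, depending only on $\lambda$, $d$, and $n$, with the following
property. Let $B$ be a Lipschitz, $\lambda$-elliptic, $(d+1)\times(d+1)$ matrix
on $\Rp$ with $r|\nabla B|\le c_0$. If $g\in C_0^\infty(\R^d)$, $u\in\W_g$, and
$F\in L^2(\Omega,m;\R^n)$ satisfy
\begin{equation}\label{source}
\iint_\Omega(B^\sharp\nabla u+F)\cdot\nabla\phi\,dm=0\qquad\text{for }\phi\in\W_0,
\end{equation}
then
\begin{equation}\label{redest}
\|\N(\nabla u)\|_2\lesssim\|\nabla g\|_2+\|F\|_Y+\|\beta_B\nabla u\|_Y.
\end{equation}
\end{Th}

To deduce Theorem \ref{Main}, we average the blocks of $\B$ over spheres and put
the error, together with $\C$, into $F$. The last two terms of \eqref{redest}
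are then bounded by $C\kappa^{1/2}\|\N(\nabla u)\|_2$ and can be absorbed.

\subsubsection{Commutators}
The spherical mean of $u$ solves an equation in $\Rp$. In \cite{DPR,DaFM} the
equation is commuted with tangential derivatives. We commute it instead with a
Littlewood--Paley operator $Q_s$ in $x$, and apply the energy inequality with a
weight comparable to $1/(s+r)$. A function with frequencies of size $1/s$
satisfies a Poincar\'e inequality at scale $s$, so the derivative of the weight
is harmless. This step is the main point of the proof. It needs neither a
special form of the matrix nor any regularity of $F$, which is why no change of
variables and no perturbation theorem appear.

\subsubsection{The angular part}
The remainder has mean zero on every sphere. We test the equation against this
remainder divided by $r$, and the Poincar\'e inequality on $\Sigma$ absorbs the
only error term.

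\subsubsection{Borrowed ideas}
The link between radial solutions in $\Omega$ and solutions in $\Rp$ comes from
the work of David, Feneuil, and Mayboroda (see \cite{DFMdahl}). The Poincar\'e
inequality on spheres is used for angular derivatives in
\cite[Section 2]{DaFM}. The space $Y$, its relation to $\N$, and the first order
system for the conormal gradient are taken from Auscher and Axelsson \cite{AA},
although we need none of their functional calculus. Slowly varying weights in
energy estimates are a classical device of Agmon, Davies, and Gaffney, and the
division by $r$ is the ground state substitution familiar from Hardy
inequalities. Modifying the coefficients near the boundary to obtain a priori
finiteness goes back to \cite{KP93} and is also done in \cite{DaFM}.

\section{Cylindrical Coordinates and the Carleson Inequality}

Write $\nabla':=(\nabla_x,\partial_r)$ and $\nabla_\varphi:=r^{-1}\nabla_\theta$,
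so that $|\nabla u|^2=|\nabla'u|^2+|\nabla_\varphi u|^2$. The form \eqref{form}
means exactly that
\begin{equation}\label{cyl}
B^\sharp\nabla u\cdot\nabla\phi=B\nabla'u\cdot\nabla'\phi
+b_4\nabla_\varphi u\cdot\nabla_\varphi\phi .
\end{equation}
In particular, $B^\sharp$ is $\lambda$-elliptic if and only if $B$ is. The
spherical mean
\[
\bar f(x,r):=\int_\Sigma f(x,r\theta)\,d\theta
\]
commutes with $\nabla'$, preserves $C_0^\infty(\Omega)$, and is a contraction for
$\|\cdot\|$ and $\|\cdot\|_Y$. Hence it maps $\W_g$ into the corresponding space
$\W_g(\Rp)$ of the half-space.

The next lemma is standard.

\begin{Lemma}\label{Lbasic}
For measurable functions $a$ and $f$ on $\Omega$,
\begin{align}
\|a\|_{L^\infty}&\lesssim\|a\|_{CM},\label{Linfty}\\
\|\N(f)\|_2&\lesssim\|f\|_Y,\label{NY}\\
\|af\|_Y&\lesssim\|a\|_{CM}\|\N(f)\|_2.\label{Carl}
\end{align}
\end{Lemma}

\begin{proof}
A small neighborhood of $(y,t)$ lies in all the regions $W(z,\rho)$ with
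$|z-y|<|t|/4$ and $|t|\le\rho\le3|t|/2$. Integrating $(a^*)^2$ over these
$(z,\rho)$ gives \eqref{Linfty}. Next,
\[
\N(f)(x)^2\lesssim\iint_{|y-x|<3|t|}|f(y,t)|^2\,\frac{dm(y,t)}{|t|^{d+1}},
\]
and \eqref{NY} follows by integrating in $x$. Finally, by Fubini's theorem,
\[
\|af\|_Y^2\approx\iint_{\Rp}(af)_W^2\,\frac{dz\,d\rho}\rho
\le\iint_{\Rp}f_W^2\,(a^*)^2\,\frac{dz\,d\rho}\rho .
\]
Carleson's inequality \cite[Chapter II, \S2]{Stein} states that
$\iint h\,d\nu\lesssim K\int\sup_{|z-x|<\rho}h(z,\rho)\,dx$ for $h\ge0$,
provided that $\nu(\{|z-x|<R,\ \rho<R\})\le KR^d$ for all $x$ and $R$. With
$h=f_W^2$, it gives \eqref{Carl}.
\end{proof}

\section{Estimates in the Half-Space}

In this section all functions are defined on $\Rp$, and $B$ is any measurable
$\lambda$-elliptic matrix. We take $g\in C_0^\infty(\R^d)$, $v\in\W_g(\Rp)$, and
$F\in L^2(\Rp;\R^{d+1})$, and we assume that the flux $G:=B\nabla v+F$ satisfies
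\begin{equation}\label{half}
\iint_{\Rp}G\cdot\nabla\phi\,dx\,dr=0\qquad\text{for }\phi\in\W_0(\Rp).
\end{equation}
We set
\[
E:=\|\nabla g\|_2+\|F\|_Y+\|\beta_B\nabla v\|_Y,
\]
which we may assume to be finite. A hat denotes the Fourier transform in $x$.

\begin{Lemma}\label{LS}
We have
\begin{equation}\label{Sest}
\iint_{\Rp}\Big(|\wh{\nabla v}|^2+|\wh G|^2\Big)\frac{|\xi|}{1+r|\xi|}\,d\xi\,dr
\lesssim E^2.
\end{equation}
\end{Lemma}

\begin{proof}
Fix a real, radial, nonzero Schwartz function $\psi$ on $\R^d$ with $\wh\psi$
supported in $\{1\le|\xi|\le2\}$. Let $Q_s$ be the convolution in $x$ with
$\psi_s:=s^{-d}\psi(\cdot/s)$. By Plancherel's theorem, for $f\in L^2(\R^d)$,
\begin{equation}\label{LP}
\|Q_sf\|_2\le s\|\nabla_xQ_sf\|_2\quad\text{and}\quad
\int_0^\infty\|Q_sf\|_2^2\,\frac{ds}s\lesssim\|f\|_2^2 .
\end{equation}
Note that $v(\cdot,r)\in L^2(\R^d)$ for almost every $r$, by \eqref{Hardy}.

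\medskip
\noindent\textbf{Step 1: The energy estimate at a fixed frequency.}
Fix $s>0$ and set
\[
g_s:=e^{-r/s}Q_sg,\qquad\phi:=Q_sv-g_s\in\W_0(\Rp).
\]
Since $Q_s$ is a superposition of horizontal translations, $Q_sG$ also satisfies
\eqref{half}. With $[Q_s,B]:=Q_sB-BQ_s$, we have
\[
Q_sG=B\nabla\phi+K,\qquad K:=B\nabla g_s+Q_sF+[Q_s,B]\nabla v .
\]
Let $\tau:=\lambda^2/2$ and $\omega(r):=(s+\tau r)^{-1}$, and write
$\|f\|_\omega^2:=\iint|f|^2\omega\,dx\,dr$. Then $\omega\le1/s$ and
$|\omega'|\le\tau\omega/s$. The first inequality in \eqref{LP} gives
$\|\phi\|_\omega\le s\|\nabla\phi\|_\omega<\infty$. Testing $Q_sG$ against
$\omega\phi\in\W_0(\Rp)$, we obtain
\[
\begin{split}
\lambda\|\nabla\phi\|_\omega^2
&\le\|K\|_\omega\|\nabla\phi\|_\omega
+\frac\tau s\,\|B\nabla\phi+K\|_\omega\|\phi\|_\omega\\
&\le(1+\tau)\|K\|_\omega\|\nabla\phi\|_\omega+\frac\lambda2\|\nabla\phi\|_\omega^2 .
\end{split}
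\]
Thus $\|\nabla\phi\|_\omega\lesssim\|K\|_\omega$. Moreover, by \eqref{LP},
\[
\|\nabla g_s\|_\omega^2\le\frac1s\int_0^\infty e^{-2r/s}dr\,
\Big(\|Q_s\nabla g\|_2^2+s^{-2}\|Q_sg\|_2^2\Big)\le\|Q_s\nabla g\|_2^2 .
\]
Since $\omega\approx1/(s+r)$, we have proved that
\begin{multline}\label{fixeds}
\iint_{\Rp}\Big(|Q_s\nabla v|^2+|Q_sG|^2\Big)\frac{dx\,dr}{s+r}\\
\lesssim\|Q_s\nabla g\|_2^2+\|Q_sF\|_Y^2
+\iint_{\Rp}\big|[Q_s,B]\nabla v\big|^2\,\frac{dx\,dr}{s+r}.
\end{multline}

\medskip
\noindent\textbf{Step 2: Summation over the frequencies.}
We integrate \eqref{fixeds} against $ds/s$. Since $s\approx1/|\xi|$ whenever
$\wh\psi(s\xi)\neq0$, the left-hand side becomes comparable to that of
\eqref{Sest}. By \eqref{LP}, the first two terms on the right contribute at most
$C\|\nabla g\|_2^2+C\|F\|_Y^2$.

It remains to treat the commutator. For fixed $r$,
\[
[Q_s,B]\nabla v(x,r)=\int_{\R^d}\psi_s(x-y)\big(B(y,r)-B(x,r)\big)\nabla v(y,r)\,dy,
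\]
so the Cauchy--Schwarz inequality gives
\[
\big\|[Q_s,B]\nabla v(\cdot,r)\big\|_2^2\lesssim\int_{\R^d}\int_{\R^d}
|\psi_s(h)|\,|B(y+h,r)-B(y,r)|^2\,|\nabla v(y,r)|^2\,dh\,dy .
\]
From the bounds
\[
|\psi_s(h)|\lesssim\min\{s^{-d},\,s^2|h|^{-d-2}\}\quad\text{and}\quad
\frac1{s+r}\le\frac{\max\{1,|h|/s\}}{|h|+r},
\]
we deduce
\[
\int_0^\infty\frac{|\psi_s(h)|}{s+r}\,\frac{ds}s\lesssim\frac1{|h|^d(|h|+r)} .
\]
In view of \eqref{beta}, the commutator contributes at most
$C\|\beta_B\nabla v\|_Y^2$.
\end{proof}

We now pass from \eqref{Sest} to the non-tangential maximal function, by showing
that the conormal gradient differs from a Poisson integral by an element of $Y$.

\begin{Prop}\label{PN}
We have $\|\N(\nabla v)\|_2\lesssim E$.
\end{Prop}

\begin{proof}
Write $G=(G_\parallel,G_\perp)\in\R^d\times\R$ and set $U:=(\nabla_xv,G_\perp)$.
The bottom right entry of $B$ is at least $\lambda$, so
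$|\nabla v|\lesssim|U|+|F|$. By \eqref{NY}, it suffices to bound $\N(U)$.

Since $\diver G=0$, we have
$\partial_rU=(\nabla_x\partial_rv,-\diver_xG_\parallel)$ in the sense of
distributions. Hence, for almost every $\xi$, the function $\wh U(\xi,\cdot)$
belongs to $W^{1,2}(0,\infty)$ and
\begin{equation}\label{ODE}
|\wh U|+|\xi|^{-1}|\partial_r\wh U|\lesssim|\wh{\nabla v}|+|\wh G| .
\end{equation}

Every $y\in W^{1,2}(0,\infty)$ satisfies
\begin{equation}\label{oneD}
|y(0)|^2+\int_0^\infty|y(\sigma)-e^{-\sigma}y(0)|^2\,\frac{d\sigma}\sigma
\lesssim\int_0^\infty\big(|y|^2+|y'|^2\big)\frac{d\sigma}{1+\sigma}.
\end{equation}
Indeed, $|y(0)|^2\le2\int_0^1(|y|^2+|y'|^2)$. For $\sigma\le1$ we use
$|y(\sigma)-y(0)|^2\le\sigma\int_0^1|y'|^2$ and $1-e^{-\sigma}\le\sigma$, and for
$\sigma\ge1$ we use the triangle inequality.

We apply \eqref{oneD} to $y(\sigma):=\wh U(\xi,\sigma/|\xi|)$ and integrate in
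$\xi$. By \eqref{ODE} and Lemma \ref{LS}, the resulting right-hand side is at
most $CE^2$. So if we define $f$ by $\wh f(\xi):=\wh U(\xi,0)$, and its Poisson
integral $Pf$ by $\wh{Pf}(\xi,r):=e^{-r|\xi|}\wh f(\xi)$, then
\[
\|f\|_2+\|U-Pf\|_Y\lesssim E .
\]
The function $\N(Pf)$ is pointwise bounded by a multiple of the
Hardy--Littlewood maximal function of $f$. Together with \eqref{NY}, this gives
\[
\|\N(U)\|_2\lesssim\|f\|_2+\|U-Pf\|_Y\lesssim E.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Reduced}: The Angular Part}

\begin{Lemma}\label{Lang}
Under the assumptions of Theorem \ref{Reduced}, if $c_0$ is small enough, then
\[
\|\nabla(u-\bar u)\|_Y\lesssim\|F\|_Y.
\]
\end{Lemma}

\begin{proof}
If $d=n-1$, then $u=\bar u$, so we assume that $d<n-1$. Let
$w:=u-\bar u\in\W_0$. For $\delta>0$, set
\[
\phi:=\frac w{r+\delta},\qquad J:=\iint_\Omega(r+\delta)|\nabla\phi|^2\,dm .
\]
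By \eqref{Hardy}, $J$ is finite and $\phi$ is a limit of functions in
$C_0^\infty(\Omega)$ for the norm $\|\phi\|+\|\nabla\phi\|$. Since $\bar\phi=0$,
the Poincar\'e inequality on $\Sigma$ gives
\begin{equation}\label{Poinc}
\iint_\Omega\frac{\phi^2}r\,dm\le\iint_\Omega r|\nabla_\varphi\phi|^2\,dm\le J.
\end{equation}

By \eqref{cyl}, and because $B$ does not depend on $\theta$,
\[
\iint_\Omega B^\sharp\nabla\bar u\cdot\nabla\phi\,dm
=\iint_{\Rp}B\nabla\bar u\cdot\nabla\bar\phi\,dx\,dr=0 .
\]
So \eqref{source} holds for this $\phi$ with $w$ in place of $u$. We have
$\nabla w=(r+\delta)\nabla\phi+\phi\nabla r$. If $\mathbf b$ denotes the last
column of $B$, then \eqref{cyl} shows that
$B^\sharp\nabla r\cdot\nabla\phi=\mathbf b\cdot\nabla'\phi$. Integrating by parts
in $(x,r)$, we get
\[
\begin{split}
\lambda J\le\iint_\Omega(r+\delta)B^\sharp\nabla\phi\cdot\nabla\phi\,dm
&=-\iint_\Omega F\cdot\nabla\phi\,dm-\iint_\Omega\phi\,\mathbf b\cdot\nabla'\phi\,dm\\
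&=-\iint_\Omega F\cdot\nabla\phi\,dm
+\frac12\iint_\Omega(\diver_{x,r}\mathbf b)\,\phi^2\,dm\\
&\le\|F\|_YJ^{1/2}+Cc_0J,
\end{split}
\]
where the last line uses $r|\nabla B|\le c_0$ and \eqref{Poinc}. If
$Cc_0\le\lambda/2$, it follows that $J\lesssim\|F\|_Y^2$. By \eqref{Poinc} again,
\[
\iint_\Omega\frac{|\nabla w|^2}{r+\delta}\,dm
\le2J+2\iint_\Omega\frac{\phi^2}{r}\,dm\le4J\lesssim\|F\|_Y^2 .
\]
We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reduced}]
Write $F=(F_x,F_t)\in\R^d\times\R^{n-d}$ and $F':=(F_x,F_t\cdot\theta)$. Taking
radial test functions in \eqref{source} and using \eqref{cyl}, we see that
$v:=\bar u$ satisfies \eqref{half} with $G=B\nabla\bar u+\overline{F'}$. We have
$\|\overline{F'}\|_Y\le\|F\|_Y$ and, since $\beta_B$ is radial,
$\|\beta_B\nabla\bar u\|_Y\le\|\beta_B\nabla u\|_Y$. So Proposition \ref{PN}
bounds $\|\N(\nabla\bar u)\|_2$ by the right-hand side of \eqref{redest}. Lemma
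\ref{Lang} and \eqref{NY} give $\|\N(\nabla(u-\bar u))\|_2\lesssim\|F\|_Y$.
\end{proof}

\section{A Carleson Estimate for the Horizontal Oscillations}

\begin{Lemma}\label{Lbeta}
If $B$ is locally Lipschitz on $\Rp$, then
$\|\beta_B\|_{CM}\lesssim\|r\nabla B\|_{CM}$.
\end{Lemma}

\begin{proof}
We may assume that $\|r\nabla B\|_{CM}=1$. Set $\alpha:=(r\nabla B)^*$, so that
$\alpha\lesssim1$ by \eqref{Linfty}.

\medskip
\noindent\textbf{Step 1: A pointwise bound.}
For $\eta\in\R^d$, let $\Lambda:=1+|\eta|$, and let $\gamma_\eta$ be the polygonal
path in $\Rp$ through $(0,1)$, $(0,\Lambda)$, $(\eta,\Lambda)$, and $(\eta,1)$. We
denote its running point by $(\zeta,\sigma)$ and its hyperbolic arclength by
$d\ell:=|d(\zeta,\sigma)|/\sigma$. Its length is
$2\log\Lambda+|\eta|/\Lambda\le3\log\Lambda$.

Let $(y,r)$ be an interior point of $W(z,\rho)$. As $(\zeta,\sigma)$ runs along
$\gamma_\eta$, the point $(y+\rho\zeta,\sigma r)$ goes from $(y,r)$ to
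$(y+\rho\eta,r)$. It is always interior to $W(z+\rho\zeta,\sigma\rho)$, because
$\sigma\ge1$. Since $\rho\le2r$, we obtain
\[
|B(y+\rho\eta,r)-B(y,r)|\le2\int_{\gamma_\eta}\alpha(z+\rho\zeta,\sigma\rho)\,d\ell .
\]
The substitution $h=\rho\eta$ in \eqref{beta} and the Cauchy--Schwarz inequality
then give
\begin{equation}\label{betastar}
\beta_B^*(z,\rho)^2\lesssim\int_{\R^d}\frac{\log\Lambda}{|\eta|^d\Lambda}
\int_{\gamma_\eta}\alpha(z+\rho\zeta,\sigma\rho)^2\,d\ell\,d\eta .
\end{equation}

\medskip
\noindent\textbf{Step 2: Integration over a Carleson box.}
For $(\zeta,\sigma)\in\gamma_\eta$, we have $|\zeta|\le\Lambda$ and
$1\le\sigma\le\Lambda$. We claim that
\[
\fint_{|z-x|<R}\int_0^R\alpha(z+\rho\zeta,\sigma\rho)^2\,\frac{d\rho}\rho\,dz
\lesssim1+\log\Lambda .
\]
Indeed, the map $(z,\rho)\mapsto(z+\rho\zeta,\sigma\rho)$ preserves
$dz\,d\rho/\rho$ and sends the part where $\rho<R/\Lambda$ into the box of size
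$2R$ above $x$. That part contributes at most $2^d$. On the rest we use
$\alpha\lesssim1$. Combining the claim with \eqref{betastar}, we find
\[
\|\beta_B\|_{CM}^2\lesssim\int_{\R^d}
\frac{\log^2(1+|\eta|)\,\big(1+\log(1+|\eta|)\big)}{|\eta|^d(1+|\eta|)}\,d\eta<\infty.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Main}}

\noindent\textbf{Step 1: Averaging the coefficients.}
Let $M:=\left(\begin{smallmatrix}B_1&B_2\\B_3&b_4\end{smallmatrix}\right)$, which
is a function on $\Omega$, so that $\B=M^\sharp$. By \eqref{Linfty}, $M$ is
locally Lipschitz and $|\C|\lesssim\kappa^{1/2}$. Hence $M$ is
$\lambda/2$-elliptic if $\kappa$ is small. Set
\[
B:=\overline M,\qquad\E:=\A-B^\sharp=\C+(M-B)^\sharp .
\]
Then $B$ is $\lambda/2$-elliptic and $(r\nabla B)^*\le(r\nabla M)^*$. If $d=n-1$,
then $M=B$. Otherwise, each Whitney region is a union of spheres
$\{x\}\times\{|t|=r\}$, which are connected and have intrinsic diameter $\pi r$.
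Therefore $(M-B)^*\lesssim(r\nabla M)^*$. In both cases,
\[
\|r\nabla B\|_{CM}+\|\E\|_{CM}\lesssim\kappa^{1/2}.
\]

\medskip
\noindent\textbf{Step 2: Approximation near the boundary.}
For $\epsilon>0$, define
\[
B_\epsilon(x,r):=B(x,\max\{r,\epsilon\}),\qquad
\E_\epsilon:=\E\one_{r>\epsilon},\qquad
\A_\epsilon:=B_\epsilon^\sharp+\E_\epsilon .
\]
The matrix $\A_\epsilon$ equals $\A$ where $r>\epsilon$ and $B(x,\epsilon)^\sharp$
elsewhere, so it is $\lambda/2$-elliptic. By \eqref{Linfty},
\[
|\nabla B_\epsilon|\lesssim\frac{\kappa^{1/2}}{\epsilon}\quad\text{and}\quad
r|\nabla B_\epsilon|\le r|\nabla B|+C\kappa^{1/2}\,\frac r\epsilon\,\one_{r\le\epsilon}.
\]
The function $(r/\epsilon)\one_{r\le\epsilon}$ has Carleson norm at most $3$. So
$\|r\nabla B_\epsilon\|_{CM}\lesssim\kappa^{1/2}$, and Lemma \ref{Lbeta} gives
\begin{equation}\label{small}
\|\beta_{B_\epsilon}\|_{CM}+\|\E_\epsilon\|_{CM}\lesssim\kappa^{1/2},
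\end{equation}
uniformly in $\epsilon$. In addition,
\begin{equation}\label{finite}
\frac{\beta_{B_\epsilon}^2+|\E_\epsilon|^2}r\lesssim
\int_{\R^d}\min\Big\{\frac{|h|^2}{\epsilon^2},1\Big\}\frac{dh}{|h|^{d+1}}
+\frac1\epsilon\lesssim\frac1\epsilon .
\end{equation}

\medskip
\noindent\textbf{Step 3: Absorption.}
Let $u_\epsilon\in\W_g$ be the solution of \eqref{weak} for the matrix
$\A_\epsilon$. It satisfies \eqref{source} with the matrix $B_\epsilon$ and with
$F=\E_\epsilon\nabla u_\epsilon$. By \eqref{Linfty},
$r|\nabla B_\epsilon|\lesssim\kappa^{1/2}$. So for small $\kappa$, Theorem
\ref{Reduced} applies with $\lambda/2$ in place of $\lambda$, and
\[
\|\N(\nabla u_\epsilon)\|_2\lesssim\|\nabla g\|_2
+\|\E_\epsilon\nabla u_\epsilon\|_Y+\|\beta_{B_\epsilon}\nabla u_\epsilon\|_Y .
\]
By \eqref{finite}, the last two terms are at most
$C\epsilon^{-1/2}\|\nabla u_\epsilon\|$, so $\|\N(\nabla u_\epsilon)\|_2$ is
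finite. By \eqref{small} and \eqref{Carl}, they are also at most
$C\kappa^{1/2}\|\N(\nabla u_\epsilon)\|_2$. Choosing $\kappa$ small, depending
only on $\lambda$, $d$, and $n$, we obtain
\begin{equation}\label{unif}
\|\N(\nabla u_\epsilon)\|_2\lesssim\|\nabla g\|_2\qquad\text{uniformly in }\epsilon.
\end{equation}

\medskip
\noindent\textbf{Step 4: Passage to the limit.}
Testing the equations for $u_\epsilon$ and $u_g$ against $u_\epsilon-u_g\in\W_0$,
we get
\[
\|\nabla(u_\epsilon-u_g)\|\lesssim\|(\A-\A_\epsilon)\nabla u_g\|
\lesssim\|\one_{r\le\epsilon}\nabla u_g\|\longrightarrow0
\qquad\text{as }\epsilon\to0 .
\]
Thus $(\nabla u_\epsilon)_W\to(\nabla u_g)_W$ pointwise, and so
$\N(\nabla u_g)\le\liminf_{j\to\infty}\N(\nabla u_{1/j})$. Fatou's lemma and
\eqref{unif} give $\|\N(\nabla u_g)\|_2\lesssim\|\nabla g\|_2$, which proves the
theorem.\qed

\begin{thebibliography}{99}

\bibitem{AA} P. Auscher and A. Axelsson, \emph{Weighted maximal regularity
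estimates and solvability of non-smooth elliptic systems I}, Invent. Math.
\textbf{184} (2011), 47--115.

\bibitem{DaFMpert} Z. Dai, J. Feneuil, and S. Mayboroda, \emph{Carleson
perturbations for the regularity problem}, arXiv:2203.07992.

\bibitem{DaFM} Z. Dai, J. Feneuil, and S. Mayboroda, \emph{The regularity problem
in domains with lower dimensional boundaries}, arXiv:2208.00628.

\bibitem{DFMdahl} G. David, J. Feneuil, and S. Mayboroda, \emph{Dahlberg's theorem
in higher co-dimension}, J. Funct. Anal. \textbf{276} (2019), 2731--2820.

\bibitem{DFM} G. David, J. Feneuil, and S. Mayboroda, \emph{Elliptic theory for
sets with higher co-dimensional boundaries}, Mem. Amer. Math. Soc. \textbf{274}
(2021), no.~1346.

\bibitem{DHP} M. Dindo\v s, S. Hofmann, and J. Pipher, \emph{Regularity and
Neumann problems for operators with real coefficients satisfying Carleson
condition}, arXiv:2207.10366.

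\bibitem{DPR} M. Dindo\v s, J. Pipher, and D. Rule, \emph{Boundary value problems
for second-order elliptic operators satisfying a Carleson condition}, Comm. Pure
Appl. Math. \textbf{70} (2017), 1316--1365.

\bibitem{Fencv} J. Feneuil, \emph{A change of variable for
Dahlberg--Kenig--Pipher operators}, Proc. Amer. Math. Soc. \textbf{150} (2022),
3565--3579.

\bibitem{Fen} J. Feneuil, \emph{An alternative proof of the solvability of the
$L^p$-regularity problem for Dahlberg--Kenig--Pipher operators on $\R^n_+$},
arXiv:2310.00645.

\bibitem{KP93} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic
equations with non-smooth coefficients}, Invent. Math. \textbf{113} (1993),
447--509.

\bibitem{KP95} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic
equations with nonsmooth coefficients. II}, Duke Math. J. \textbf{81} (1995),
227--250.

\bibitem{KP01} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic
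equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem{MPT} M. Mourgoglou, B. Poggi, and X. Tolsa, \emph{Solvability of the
Poisson--Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its
applications to the $L^p$-regularity problem}, arXiv:2207.10554.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
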